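# A lexicographic filtration for divisors on rational normal scrolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=S/I_2(\psi)$ be the coordinate ring of a rational normal scroll, and let $K$ be the ideal generated by the top row of $\psi$. Kustin, Polini, and Ulrich filtered the symbolic power $K^{(n)}$ by explicit ideals and identified the factors as modules resolved by generalized Eagon–Northcott complexes. We give a short, self-contained proof of their theorem, including the fine grading, by showing that these ideals are lexicographic truncations of $K^{(n)}$. The proof allows the blocks of $\psi$ to appear in any order. We also recover the minimal generators, the resolution, the regularity, the Gröbner basis, and the finite generation of the symbolic Rees algebra.

## Introduction.

Let $\Bbbk$ be a field, let $\sigma=(\sigma_1,\dots,\sigma_\ell)$ be a tuple of positive integers, and let $S$ be the polynomial ring over $\Bbbk$ in the variables $T_{i,j}$, where $1\le i\le \ell$ and $1\le j\le\sigma_i+1$. The rational normal scroll of type $\sigma$ has coordinate ring $A=S/I_2(\psi)$, where
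$$\psi=[\,\psi_1\mid\dots\mid\psi_\ell\,],\qquad \psi_i=\begin{bmatrix}T_{i,1}&\cdots&T_{i,\sigma_i}\\ T_{i,2}&\cdots&T_{i,\sigma_i+1}\end{bmatrix}.$$
The top row of $\psi$ generates a height one prime $K$ of $A$.

The main theorem of Kustin, Polini, and Ulrich [KPU, Theorem 3.17] describes a filtration of $K^{(n)}$. Each factor is a shifted symmetric power of the cokernel of a matrix $[\,\psi_{k+1}\mid\dots\mid\psi_\ell\,]$, with the variables of the first $k$ blocks acting as zero. Their resolution of $K^{(n)}$ and their regularity formula both rest on this theorem. The proof in [KPU], which is the only one we know for general $\ell$, has four steps:

- a case analysis of exponents, to show that the first $k$ blocks annihilate a factor;
- a localization, to bound an annihilator from the other side;
- an identification of the symmetric power with an ideal, using its Cohen–Macaulay property;
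- the construction of two mutually inverse homomorphisms.

We describe the filtration by its graded components instead of its generators. Grade $A$ by $\mathbb N^\ell$, with one coordinate for each block. Each ideal of the filtration turns out to be the sum of all components of $K^{(n)}$ from some degree onward in the lexicographic order. The module structure of a factor can then be read from the degrees in which it lives, so the first, second, and fourth steps disappear. The third is replaced by adjoining one column to the scroll matrix. The hypothesis $\sigma_1\ge\dots\ge\sigma_\ell$ of [KPU] is not needed.

Section one records the components and generators of $K^{(n)}$, and Section two proves the filtration theorem, Theorem 2.5. These two sections use no outside result. Section three derives the resolution in the same way as [KPU]. Section four obtains the regularity from the quotients $K^{(j)}/K^{(j+1)}$, which makes the auxiliary filtration of [KPU, Section 5] unnecessary. Section five finds the Gröbner basis without computing $S$-polynomials, and Section six treats the symbolic Rees algebra.

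The statements, the eligible tuples, and the fine grading are due to [KPU]. That paper also uses the monomial parametrization of $A$, and it notes that the components of $K^{(n)}$ can be found in Schreyer [Sc, 1.3]. Madsen [Ma, Section 3] describes the minimal generators by means of the exponent vectors called $e(\mathbf a)$ below. For non-increasing $\sigma$, the partition in Observation 1.6 is the Eliahou–Kervaire decomposition [EK] of a stable monomial ideal, and our use of it is modeled on linear quotients [HT]. Adjoining a column is a familiar device for determinantal rings; see [BV, Chapter 9] and, for scrolls, [Ma, Section 2]. For $\ell=2$, exact sequences resembling the steps of the filtration occur in Lee and Park [LP, Proposition 3.3]. The regularity of divisors on scrolls is studied geometrically in [Mi] and [P].

## 1. The components and generators of $K^{(n)}$.

**Data 1.1.** Keep $\sigma,S,\psi,A,K$ as above and fix $n\ge1$. The $\sigma_i$ are in arbitrary order unless we say otherwise. Let $R=\Bbbk[x,y]$, and let $R_d$ be the space of forms of degree $d$, which is zero for $d<0$. Put $B=R[t_1,\dots,t_\ell]$ and define
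$$\pi\colon S\to B,\qquad \pi(T_{i,j})=x^{\sigma_i+1-j}y^{j-1}t_i .$$
The monomial $x^\alpha y^\beta t^c$ has *fine degree* $(\alpha,\beta;c)$, *block degree* $c\in\mathbb N^\ell$, and *total degree* $|c|=\sum c_i$. Each variable of $S$ is given the degrees of its image. We write $\varepsilon_i$ for the unit vectors of $\mathbb N^\ell$ and $\mathfrak m$ for the homogeneous maximal ideal of $S$.

We repeatedly use the equality $R_pR_q=R_{p+q}$ for $p,q\ge 0$.

**Observation 1.2.** *The map $\pi$ identifies $A$ with $\bigoplus_{c\in\mathbb N^\ell}R_{\sigma\cdot c}\,t^c$.*

*Proof.* The image is generated by the spaces $R_{\sigma_i}t_i$, so it is the stated sum. Each column of $\psi$ maps to a multiple of $(x,y)^{\mathrm T}$, so $I_2(\psi)\subseteq\ker\pi$.

The kernel is spanned by differences of monomials with the same image. Two such monomials can be written $\prod_pT_{i_p,j_p}$ and $\prod_pT_{i_p,j'_p}$ with $\sum j_p=\sum j'_p$. If they differ, then $j_p>j'_p$ and $j_q<j'_q$ for some $p,q$. Modulo $I_2(\psi)$ we may replace $T_{i_p,j_p}T_{i_q,j_q}$ by $T_{i_p,j_p-1}T_{i_q,j_q+1}$. This lowers $\sum|j_p-j'_p|$, so the monomials are congruent by induction. ∎

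**Theorem 1.3** ([KPU, Theorem 1.5]). *One has*
$$K^{(n)}=A\cap x^nB=\bigoplus_{c\in\mathbb N^\ell}V_c,\qquad\text{where } V_c=x^nR_{\sigma\cdot c-n}\,t^c .$$

*Proof.* The second equality follows from Observation 1.2. The ideal $K$ is generated by the spaces $xR_{\sigma_i-1}t_i$, so it equals the prime $A\cap xB$. Hence $A\cap x^nB$ is $K$-primary. It contains $K^n$, and therefore it contains $K^{(n)}$. Conversely, if $g\in A\cap x^nB$, then $(y/x)^ng\in A$ and
$$T_{1,\sigma_1+1}^n\,g=T_{1,\sigma_1}^n\,(y/x)^ng\in K^n.$$
Since $T_{1,\sigma_1+1}\notin K$, we get $g\in K^{(n)}$. ∎

Multiplication in $R$ gives
$$(R_{\sigma\cdot c'}t^{c'})\,V_c=V_{c+c'}\qquad\text{whenever }\sigma\cdot c\ge n. \tag{1.4}$$

**Definition 1.5.** A tuple $\mathbf a=(a_1,\dots,a_k)\in\mathbb N^k$, with $0\le k<\ell$, is *eligible* if $\sum_{i\le k}a_i\sigma_i<n$. For such a tuple, let $f(\mathbf a)$ be the largest integer $f$ with $\sum_{i\le k}a_i\sigma_i+f\sigma_{k+1}<n$. Put
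$$e(\mathbf a)=(a_1,\dots,a_k,f(\mathbf a)+1,0,\dots,0)\in\mathbb N^\ell,\qquad r(\mathbf a)=\sigma\cdot e(\mathbf a)-n+1.$$
Then $1\le r(\mathbf a)\le\sigma_{k+1}$. Let
$$\mathcal L_{\mathbf a}=\{\,T_{1,1}^{a_1}\cdots T_{k,1}^{a_k}\,T_{k+1,1}^{f(\mathbf a)}\,T_{k+1,v}\mid 1\le v\le r(\mathbf a)\,\},\qquad \mathcal L=\bigcup_{\mathbf a}\mathcal L_{\mathbf a}.$$
Finally, put
$$N_k=\{c\in\mathbb N^\ell\mid c_1=\dots=c_k=0\},\qquad C_{\mathbf a}=e(\mathbf a)+N_k,\qquad W_{\mathbf a}=\bigoplus_{c\in C_{\mathbf a}}V_c .$$

**Observation 1.6.** *The sets $C_{\mathbf a}$ partition $\{c\in\mathbb N^\ell\mid\sigma\cdot c\ge n\}$, so that $K^{(n)}=\bigoplus_{\mathbf a}W_{\mathbf a}$ as vector spaces. In $A$ one has $\mathcal L_{\mathbf a}\subseteq W_{\mathbf a}\subseteq\mathcal L_{\mathbf a}A$.*

*Proof.* A vector $c$ lies in $C_{\mathbf a}$ exactly when $\mathbf a=(c_1,\dots,c_k)$, where $k+1$ is the first index at which the partial sums of $\sum c_i\sigma_i$ are at least $n$. This gives the partition. The elements of $\mathcal L_{\mathbf a}$ map to the monomials $x^{n+r(\mathbf a)-v}y^{v-1}t^{e(\mathbf a)}$, which form a basis of $V_{e(\mathbf a)}$. Now apply (1.4). ∎

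**Proposition 1.7** ([KPU, Proposition 1.20]). *The set $\mathcal L$ generates $K^{(n)}$, and it does so minimally if $\sigma_1\ge\dots\ge\sigma_\ell$.*

*Proof.* Generation follows from Observation 1.6. Suppose that $\sigma$ is non-increasing and that $\mathbf a$ is an eligible $k$-tuple. If $e(\mathbf a)_i>0$, then $i\le k+1$ and
$$\sigma\cdot(e(\mathbf a)-\varepsilon_i)\le\sigma\cdot e(\mathbf a)-\sigma_{k+1}<n.$$
So $\mathfrak mK^{(n)}$ vanishes in every block degree $e(\mathbf a)$. Hence $\mathcal L$ is linearly independent modulo $\mathfrak mK^{(n)}$. ∎

## 2. Filtration.

We recall the filtration of [KPU] and identify its factors in Theorem 2.5.

**Definition 2.1.** For eligible tuples, write $\mathbf b>\mathbf a$ if either

(a) $\mathbf b$ is a proper initial segment of $\mathbf a$, or

(b) the tuples differ in a common position, and $\mathbf b$ has the larger entry in the first such position.

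This is a total order. Define ideals of $A$ by
$$\mathcal E_{\mathbf a}=\sum_{\mathbf b\ge\mathbf a}\mathcal L_{\mathbf b}A,\qquad \mathcal D_{\mathbf a}=\sum_{\mathbf b>\mathbf a}\mathcal L_{\mathbf b}A .$$
By Observation 1.6, the $\mathcal E_{\mathbf a}$ form a finite filtration of $K^{(n)}$ with factors $\mathcal E_{\mathbf a}/\mathcal D_{\mathbf a}$.

For $0\le k<\ell$, let $P_k\subseteq S$ be generated by the $T_{i,j}$ with $i\le k$. We identify $S/P_k$ with the subring $S^{[k]}=\Bbbk[T_{i,j}\mid i>k]$. View $\psi_{>k}=[\,\psi_{k+1}\mid\dots\mid\psi_\ell\,]$ as a finely graded map of free $S$-modules
$$F_{>k}\longrightarrow E=S(1,-1;0)\oplus S.$$
Here each basis element of $F_{>k}$ has the fine degree of the lower entry of its column. For $d\ge0$ set
$$M_{k,d}=\operatorname{Sym}_d^{S/I_2(\psi_{>k})}(\operatorname{coker}\psi_{>k})\otimes_SS/P_k. \tag{2.2}$$

**Lemma 2.3.** *As a finely graded $S^{[k]}$-module, $M_{k,d}$ is isomorphic to the submodule $x^{-d}\bigoplus_{c\in N_k}R_{\sigma\cdot c+d}\,t^c$ of $B[x^{-1}]$.*

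*Proof.* Name the basis elements of $E$, in order, $Y$ and $-X$. The columns of $\psi_{>k}$ give the relations $T_{i,j}Y-T_{i,j+1}X$, so
$$\bigoplus_{d\ge0}M_{k,d}=S^{[k]}[X,Y]\Big/I_2\left[\,\psi_{>k}\ \middle|\ \begin{matrix}X\\Y\end{matrix}\,\right].$$
This is the ring of the scroll of type $(\sigma_{k+1},\dots,\sigma_\ell,1)$. Observation 1.2 identifies it with $\bigoplus_{d\ge 0}\bigoplus_{c\in N_k}R_{\sigma\cdot c+d}\,t^cs^d$, where $s$ is a new variable, $X=xs$, and $Y=ys$. Take the part of degree $d$ in $s$ and substitute $x^{-1}$ for $s$. The substitution sends $X$ to $1$ and $Y$ to $y/x$, so it preserves fine degrees. ∎

**Lemma 2.4.** *If $\mathbf b>\mathbf a$, $c'\in C_{\mathbf b}$, and $c\in C_{\mathbf a}$, then $c'$ is lexicographically larger than $c$.*

*Proof.* The vectors $c'$ and $c$ begin with $\mathbf b$ and $\mathbf a$, which settles case (b). In case (a), let $j$ be the length of $\mathbf b$. The two vectors agree in their first $j$ entries, and
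$$\sum_{i\le j+1}c_i\sigma_i<n\le\sum_{i\le j+1}c'_i\sigma_i.$$
Hence $c_{j+1}<c'_{j+1}$. ∎

**Theorem 2.5** ([KPU, Theorem 3.17]). *Adopt Data 1.1. Let $\mathbf a$ be an eligible $k$-tuple, and put $e=e(\mathbf a)$ and $d=r(\mathbf a)-1$. There is an isomorphism of finely graded $S$-modules*
$$\mathcal E_{\mathbf a}/\mathcal D_{\mathbf a}\cong M_{k,d}(-\sigma\cdot e,0;-e).$$

*Proof.* Multiplication by $T_{i,j}$ sends $V_c$ into $V_{c+\varepsilon_i}$, and so raises the block degree lexicographically. By Lemma 2.4, the subspaces $\bigoplus_{\mathbf b\ge\mathbf a}W_{\mathbf b}$ and $\bigoplus_{\mathbf b>\mathbf a}W_{\mathbf b}$ of $K^{(n)}$ are therefore ideals. Since $\mathcal L_{\mathbf b}\subseteq W_{\mathbf b}\subseteq\mathcal L_{\mathbf b}A$, these ideals are $\mathcal E_{\mathbf a}$ and $\mathcal D_{\mathbf a}$. Thus
$$\mathcal E_{\mathbf a}=W_{\mathbf a}\oplus\mathcal D_{\mathbf a},$$
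and the factor $\mathcal E_{\mathbf a}/\mathcal D_{\mathbf a}$ lives in the block degrees $C_{\mathbf a}$.

Let $c\in C_{\mathbf a}$. If $i\le k$, then $c+\varepsilon_i\notin C_{\mathbf a}$, so $P_k$ annihilates the factor. If $i>k$, then $c+\varepsilon_i\in C_{\mathbf a}$, so $W_{\mathbf a}$ is an $S^{[k]}$-module isomorphic to the factor. Finally, $\sigma\cdot e=n+d$ gives
$$W_{\mathbf a}=\bigoplus_{c\in N_k}x^nR_{\sigma\cdot c+d}\,t^{e+c}=x^{\sigma\cdot e}t^e\cdot\Big(x^{-d}\bigoplus_{c\in N_k}R_{\sigma\cdot c+d}\,t^c\Big).$$
The monomial $x^{\sigma\cdot e}t^e$ has fine degree $(\sigma\cdot e,0;e)$, and Lemma 2.3 completes the proof. ∎

## 3. Resolution.

We use the following standard theorem on generalized Eagon–Northcott complexes [E, Theorem A2.10]. Let $\varphi\colon F\to E$ be a map of free modules of ranks $m\ge2$ and $2$ over a Noetherian ring $S$, and suppose that $I_2(\varphi)$ has grade $m-1$. For $0\le d\le m-1$, the module $\operatorname{Sym}_d^{S/I_2(\varphi)}(\operatorname{coker}\varphi)$ has a free resolution of length $m-1$ whose term in position $p$ is
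$$\begin{cases}\operatorname{Sym}_{d-p}E\otimes\bigwedge^pF&\text{if }0\le p\le d,\\ D_{p-d-1}E^*\otimes\bigwedge^2E^*\otimes\bigwedge^{p+1}F&\text{if }d<p\le m-1.\end{cases}\tag{3.1}$$
The differentials are natural in $\varphi$. They are linear in its entries, except for the one leaving position $d+1$, which is given by $2\times2$ minors. We retain the rank one factor $\bigwedge^2E^*$ because it carries a shift in the fine grading. The statement holds trivially for $m=1$ and $d=0$.

The matrix $\psi_{>k}$ has $m=\sum_{i>k}\sigma_i$ columns, and $S^{[k]}$ has $m+\ell-k$ variables. The fraction field of $\pi(S^{[k]})$ is $\Bbbk(y/x,\ x^{\sigma_i}t_i\mid i>k)$, which has transcendence degree $\ell-k+1$. So $I_2(\psi_{>k})$ has grade $m-1$ by Observation 1.2. In particular, the case $k=d=0$ of (3.1) shows that $A$ is Cohen–Macaulay of dimension $\ell+1$ and has regularity at most $1$.

For an eligible $k$-tuple $\mathbf a$, let $\mathbb F_{\mathbf a}$ be the complex (3.1) for $\varphi=\psi_{>k}$ and $d=r(\mathbf a)-1<\sigma_{k+1}$. Let $\mathbb G_k$ be the Koszul complex on the variables in $P_k$, and put
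$$\mathbb L_{\mathbf a}=(\mathbb F_{\mathbf a}\otimes_S\mathbb G_k)(-\sigma\cdot e(\mathbf a),0;-e(\mathbf a)).$$

**Theorem 3.2** ([KPU, Observation 4.2 and Theorem 4.5]).

(a) *The complex $\mathbb L_{\mathbf a}$ is the minimal finely graded free resolution of $\mathcal E_{\mathbf a}/\mathcal D_{\mathbf a}$. This module is Cohen–Macaulay and perfect of projective dimension $|\sigma|+k-1$.*

(b) *The module $K^{(n)}$ has a finely graded free resolution of length $|\sigma|+\ell-2$ with terms $\bigoplus_{\mathbf a}\mathbb L_{\mathbf a,p}$. The component $\mathbb L_{\mathbf a,p}\to\mathbb L_{\mathbf b,p-1}$ of the differential is zero for $\mathbf b<\mathbf a$, and it is the differential of $\mathbb L_{\mathbf a}$ for $\mathbf b=\mathbf a$.*

*Proof.* The variables in $P_k$ do not occur in $\psi_{>k}$, so they form a regular sequence on $H_0(\mathbb F_{\mathbf a})$. By Theorem 2.5, $\mathbb L_{\mathbf a}$ resolves the factor. Its differentials have entries in $\mathfrak m$, and its length is
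$$m-1+\sum_{i\le k}(\sigma_i+1)=|\sigma|+k-1.$$
This is the grade of the ideal $I_2(\psi_{>k})+P_k$, which annihilates the factor. So (a) holds.

For (b), apply the graded Horseshoe Lemma to $0\to\mathcal D_{\mathbf a}\to\mathcal E_{\mathbf a}\to\mathcal E_{\mathbf a}/\mathcal D_{\mathbf a}\to0$, taking the tuples $\mathbf a$ in decreasing order. ∎

## 4. Regularity.

In this section modules are graded by total degree. Recall that $\operatorname{reg}M=\max\{i+j\mid H^i_{\mathfrak m}(M)_j\ne0\}$. For an exact sequence $0\to M'\to M\to M''\to0$, local cohomology gives
$$\begin{aligned}\operatorname{reg}M'&\le\max\{\operatorname{reg}M,\ \operatorname{reg}M''+1\},\\ \operatorname{depth}M'&\ge\min\{\operatorname{depth}M,\ \operatorname{depth}M''+1\}.\end{aligned}\tag{4.1}$$

**Theorem 4.2** ([KPU, Theorem 5.5 and Corollary 2.6]). *Suppose that $n\ge2$ and $\sigma_\ell=\min_i\sigma_i$. Then*
$$\operatorname{reg}K^{(n)}=\left\lceil\frac{n-1}{\sigma_\ell}\right\rceil+1,\qquad\operatorname{depth}K^{(n)}=2,\qquad\operatorname{depth}A/K^{(n)}=1.$$

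*Proof.* Setting $x=0$ and $y=1$ maps $A$ onto $Q=\Bbbk[t_1,\dots,t_\ell]$. For $j\ge 0$, let $\mathfrak q_j$ be the ideal $(t^c\mid\sigma\cdot c\ge j)$ of $Q$, and put $K^{(0)}=A$. By Theorem 1.3, the map $g\mapsto(g/x^j)|_{x=0,\,y=1}$ gives an exact sequence of graded $S$-modules
$$0\to K^{(j+1)}\to K^{(j)}\to\mathfrak q_j\to0. \tag{4.3}$$

We have $\mathfrak q_0=Q$. For $j\ge1$, the module $Q/\mathfrak q_j$ has finite length and top degree $\lceil j/\sigma_\ell\rceil-1$, attained by a power of $t_\ell$. Hence $\operatorname{reg}\mathfrak q_j\le\lceil j/\sigma_\ell\rceil$ and $\operatorname{depth}\mathfrak q_j\ge1$ for all $j\ge0$. Start from $\operatorname{reg}A\le1$ and $\operatorname{depth}A\ge2$, and apply (4.1) to (4.3) inductively. This gives
$$\operatorname{reg}K^{(n)}\le\lceil(n-1)/\sigma_\ell\rceil+1\qquad\text{and}\qquad\operatorname{depth}K^{(j)}\ge2\ \text{ for all }j.$$

Since $H^0_{\mathfrak m}(Q)=0$ and $H^1_{\mathfrak m}(K^{(n-1)})=0$, the connecting homomorphisms
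$$Q/\mathfrak q_{n-1}\longrightarrow H^1_{\mathfrak m}(\mathfrak q_{n-1})\longrightarrow H^2_{\mathfrak m}(K^{(n)})$$
are injective. So $H^2_{\mathfrak m}(K^{(n)})$ is nonzero in degree $\lceil(n-1)/\sigma_\ell\rceil-1$, and both bounds for $K^{(n)}$ are attained.

Finally, $H^0_{\mathfrak m}(A/K^{(n)})\cong H^1_{\mathfrak m}(K^{(n)})=0$. If $\ell\ge2$, then $H^1_{\mathfrak m}(A/K^{(n)})\cong H^2_{\mathfrak m}(K^{(n)})\neq0$. If $\ell=1$, then $\dim A/K^{(n)}=1$. In both cases $A/K^{(n)}$ has depth one. ∎

## 5. Gröbner basis.

Give $S$ the graded reverse lexicographic order with
$$T_{1,1}>\dots>T_{1,\sigma_1+1}>T_{2,1}>\dots>T_{\ell,\sigma_\ell+1}.$$
Let $G$ be the set of $2\times2$ minors of $\psi$.

**Theorem 5.1** ([KPU, Theorem 2.4]). *The preimage of $K^{(n)}$ in $S$ has $G\cup\mathcal L$ as a Gröbner basis.*

*Proof.* The leading monomials of $G$ are the products $T_{i,j}T_{u,v}$ with $T_{i,j}\ge T_{u,v}$, $j\ge2$, and $v\le\sigma_u$. Let $M=z_1z_2\cdots$ be a monomial divisible by none of them, written as a product of variables $z_1\ge z_2\ge\cdots$. Then there is no pair $p<q$ with $y\mid\pi(z_p)$ and $x\mid\pi(z_q)$. It follows that $M$ is determined by $\pi(M)=x^\alpha y^\beta t^c$. Indeed, $c$ prescribes the block of each $z_p$, and the $\alpha$ copies of $x$ are assigned from left to right, each factor taking as many as it can.

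Suppose that $\alpha\ge n$. Then $c\in C_{\mathbf a}$ for an eligible $k$-tuple $\mathbf a$. Put $h=|e(\mathbf a)|$, so that $z_1\cdots z_h$ has block degree $e(\mathbf a)$. The first $h-1$ factors can hold fewer than $n$ copies of $x$, so each of them has the form $T_{i,1}$. The first $h$ factors receive $\min\{\alpha,\sigma\cdot e(\mathbf a)\}\ge n$ copies, so $z_h=T_{k+1,v}$ with $v\le r(\mathbf a)$. Thus $z_1\cdots z_h\in\mathcal L_{\mathbf a}$.

Consequently, the monomials divisible by no leading monomial of $G\cup\mathcal L$ have distinct images in $B$, all outside $x^nB$. They are linearly independent in $A/K^{(n)}$. Hence every element of the preimage has remainder zero on division by $G\cup\mathcal L$. ∎

## 6. Symbolic Rees algebra.

**Proposition 6.1** ([KPU, Proposition 6.1]). *The $A$-algebra $\bigoplus_{n\ge0}K^{(n)}u^n\subseteq A[u]$ is generated by the elements $T_{i,j}u^h$ with $1\le h\le\sigma_i+1-j$. In particular, it is Noetherian.*

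*Proof.* By Theorem 1.3, these elements lie in the algebra, and $K^{(n)}$ is spanned by the products $M=\prod_pT_{i_p,j_p}$ with $\sum_p(\sigma_{i_p}+1-j_p)\ge n$. Choose integers $0\le h_p\le\sigma_{i_p}+1-j_p$ with sum $n$. Then $Mu^n=\prod_pT_{i_p,j_p}u^{h_p}$. ∎
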